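\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\tr{\mathrm{tr}}
\def\fix{\mathrm{fix}}
\def\E{\mathbb E}
\def\cA{\mathcal A}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{A short proof of bounded verbal width in anabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group is anabelian if all of its composition factors are nonabelian.
Nikolov proved that a word has bounded width in the anabelian groups whose
composition factors are large enough in terms of the word, and he conjectured
that the bound can be taken to be an absolute constant below $10$. We give a
short proof of his theorem, with the bound $8$. The same argument shows that
commutators and odd powers have bounded width in all anabelian groups. It uses
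no coset identities and no division into cases by the type of a simple group.
\end{abstract}

\section{Introduction}

For a word $w$ and a group $G$ let $G_w$ be the set of values of $w$ in $G$,
and let $G_w^m$ be the set of products of $m$ such values. The \emph{width} of
$w$ in $G$ is the least $m$ for which $G_w^m$ is the whole verbal subgroup
$w(G)$; a general reference is \cite{Segal}. Larsen, Shalev and Tiep \cite{LST}
showed that for $w\neq 1$ all but finitely many finite simple groups $S$ satisfy
$S=S_w^2$. Nikolov \cite{Nik} extended the boundedness of width from simple
groups to the \emph{anabelian} groups, the finite groups all of whose
composition factors are nonabelian. We give a new proof of his theorem
\cite[Theorem 5]{Nik}, in the following stronger form.

\begin{thm}\label{main}
For every word $w\neq 1$ there is an integer $c=c(w)$ such that $G=G_w^8$
whenever $G$ is an anabelian group with no composition factor of order less
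than $c$.
\end{thm}

The bound in \cite{Nik} depends on $w$. It is conjectured there that an absolute
constant smaller than $10$ suffices, and Theorem \ref{main} confirms this.

Some restriction on the composition factors is needed, since $x^{30}$ has
unbounded width in anabelian groups \cite[Theorem 4]{Nik}. If the bound may
depend on $w$, it is enough to exclude the simple groups in which $w$ is a law.

\begin{thm}\label{nolaw}
For every word $w\neq 1$ there is an integer $l=l(w)$ such that $G=G_w^l$
whenever $G$ is an anabelian group and $w$ is not a law in any composition
factor of $G$.
\end{thm}

Neither $[x_1,x_2]$ nor an odd power $x^p$ is a law in a nonabelian finite
simple group. So Theorem \ref{nolaw} contains the other two boundedness theorems
of \cite{Nik}, Theorems 2 and 3 of that paper. Both of our results come from a
reduction to simple groups which is uniform in $w$.

\begin{thm}\label{reduction}
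There are absolute constants $C$ and $c_0$ with the following property. Let $w$
be a word, let $m\geq 1$, and let $G$ be an anabelian group such that $S=S_w^m$
for each composition factor $S$ of $G$. Then $G=G_w^{Cm}$. If all composition
factors of $G$ have order at least $c_0$, then $G=G_w^{4m}$.
\end{thm}

The proof in \cite{Nik} lifts an \emph{arbitrary} solution of
$w(\mathbf a_1)\cdots w(\mathbf a_f)=g$ through a minimal normal subgroup $N$.
The word values may then normalize a simple factor of $N$ while their arguments
act by outer automorphisms, and so one has to study $w$ on cosets of a simple
group. This is done family by family in \cite{Nik}; Larsen and Shalev
\cite{LarSh} later built on that work to bound the fibres of $w$ on such cosets.

We avoid the problem by lifting only solutions in which the word values
\emph{generate} the group. They then permute the simple factors of $N$
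transitively, and if there is more than one factor the equation can be solved by
conjugating the values, with no further reference to $w$. Generation is cheap to
maintain: by induction no proper subgroup with the permitted composition factors
contains $g$, so we need only control what the values induce on a single simple
factor. The statements about arbitrary cosets in \cite[Propositions 6 and 7]{Nik}
are neither used nor reproved.

To state the lifting step we need some notation. For a permutation $y$ of a
finite set $\Omega$ put
\[
\iota(y,\Omega)=1-\frac{\text{number of cycles of $y$ on $\Omega$}}{|\Omega|},
\]
where fixed points count as cycles. If $y_0,\ldots,y_f$ generate a transitive
group on $\Omega$ and their product acts trivially, their \emph{genus} $\gamma$
is given by the Riemann--Hurwitz formula
\begin{equation}\label{RH}
2\gamma-2=|\Omega|\Big(\sum_{i=0}^f\iota(y_i,\Omega)-2\Big).
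\end{equation}
We also write $\zeta_S(s)=\sum_{\chi\in\mathrm{Irr}(S)}\chi(1)^{-s}$.

\begin{prop}\label{lift}
Let $N$ be a nonabelian minimal normal subgroup of a finite group $G$, let
$\Omega$ be the set of its simple factors, and let $S\in\Omega$. Let $D\geq 2$
be an integer with $\zeta_S(2D-2)<2$. Suppose that $y_0,\ldots,y_f\in G$ have
product in $N$, generate a transitive group on $\Omega$, and have genus at least
$D+1$ there. Then there are $N$-conjugates $y_i'$ of the $y_i$ such that
$y_0'y_1'\cdots y_f'=1$ and the normalizer of $S$ in $\la y_1',\ldots,y_f'\ra$
induces every inner automorphism of $S$.
\end{prop}

The closest earlier result is Proposition 9.1 of Nikolov and Segal \cite{NS1},
which solves essentially the same equation under a similar count of cycles. We
need in addition the conclusion about the subgroup generated, and we give a
direct proof. Carrying generators along with a solution is also a strategy of
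\cite{NS1}, and Lemma \ref{twisted} below is a form of the twisted commutator
theorem of \cite{NS1,NS2}. We prove that lemma by the character method of
Frobenius; compare Turaev's formula \cite{Tur} for the number of lifts of a
homomorphism from a surface group. Estimating a genus by fixed point ratios is
familiar from Guralnick and Thompson \cite{GT}, and the passage between $N$ and
$S$ in Section \ref{seclift} is an instance of the nonabelian Shapiro lemma,
cf.\ \cite{GK}.

\section{Proofs}

After listing the results we quote, we deduce Theorems \ref{main} and
\ref{nolaw} from Theorem \ref{reduction}. The induction proving Theorem
\ref{reduction} rests on Proposition \ref{lift} and on one lemma about
permutation actions, and these two are proved last.

Groups act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Simple groups are
finite and nonabelian, and a simple group $S$ is identified with
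$\mathrm{Inn}(S)$. A transitive action is \emph{nontrivial} if its degree is at
least $2$. The symbol $\E$ denotes a uniform average.

\subsection{Preliminaries}

The classification of finite simple groups enters through five facts about a
simple group $S$.

\begin{itemize}
\item[(S1)] $\Out(S)$ is soluble \cite{GLS}.
\item[(S2)] $S$ has even order, and every nonidentity element of $S$ belongs to
a generating pair \cite{GurKan}.
\item[(S3)] If $S\leq A\leq\Aut(S)$ and $A/S$ is $2$-generated, then $A$ is
$2$-generated \cite{DVL}. By Gasch\"utz's lemma \cite{Gas} every generating pair
of $A/S$ then lifts to one of $A$. Thus for any $u,v\in\Aut(S)$ there are
$u'\in Su$ and $v'\in Sv$ with $\la u',v'\ra\geq S$.
\item[(S4)] $\zeta_S(2)\to 1$ as $|S|\to\infty$ \cite[Theorem 1.1]{LiSh}.
\item[(S5)] For each word $w\neq 1$ there is an integer $c_1(w)$ such that
$S=S_w^2$ if $|S|\geq c_1(w)$ \cite{LST}.
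\end{itemize}

If $S$ is a simple normal subgroup of an anabelian group $G$, then $G/SC_G(S)$
is perfect and embeds in $\Out(S)$. Hence (S1) gives
\begin{equation}\label{split}
G=S\times C_G(S).
\end{equation}

We also use the classical description of the finite covers of a punctured
sphere; for an algebraic treatment see \cite{HKS}. Let
\[
\Gamma=\la x_0,\ldots,x_f\mid x_0x_1\cdots x_f=1\ra
\]
act transitively on a finite set $\Omega$, and let $\Delta$ be the stabilizer of
a point $\omega$. Then $\Gamma$ is the fundamental group of a sphere with $f+1$
punctures. The cover belonging to $\Delta$ is an orientable surface with one
puncture for each cycle of each $x_i$, and its genus is the number $\gamma$
given by (\ref{RH}) for $x_0,\ldots,x_f$. In particular $\gamma$ is a
nonnegative integer, and
\begin{equation}\label{surface}
\Delta=\la a_1,b_1,\ldots,a_\gamma,b_\gamma,p_1,\ldots,p_q\mid
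[a_1,b_1]\cdots[a_\gamma,b_\gamma]\,p_1\cdots p_q=1\ra .
\end{equation}
Here the $p_j$ correspond bijectively to the pairs consisting of an index $i$
and a cycle of $x_i$ on $\Omega$. The generator belonging to such a pair has the
form
\begin{equation}\label{puncture}
p_j=ux_i^{\ell}u^{-1},
\end{equation}
where $\ell$ is the length of the cycle and $u\in\Gamma$ takes $\omega$ into the
cycle.

\subsection{Proofs of Theorems \ref{main} and \ref{nolaw}}

For Theorem \ref{main} take $c=\max\{c_0,c_1(w)\}$ and apply Theorem
\ref{reduction} with $m=2$.

For Theorem \ref{nolaw} let $S$ be a simple group in which $w$ is not a law.
Then $S_w$ contains $1$ and generates $S$, so the sets $S_w^j$ grow strictly
until they reach $S$, and $S=S_w^{|S|}$. Together with (S5) this shows that
Theorem \ref{reduction} applies with $m=\max\{2,c_1(w)\}$. $\square$

\subsection{Proof of Theorem \ref{reduction}}

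Let $\mathcal S$ be the set of composition factors of the group in the theorem,
and let $\cA$ be the class of finite groups whose composition factors all lie in
$\mathcal S$. This class is closed under quotients and extensions.

We choose integers $d\geq 3$, $D\geq 2$ and $r\geq 1$ so that for each
$S\in\mathcal S$ all nontrivial irreducible characters of $S$ have degree at
least $d$ and $\zeta_S(2D-2)<2$, and so that
\begin{equation}\label{param}
\big(1-\sqrt{2/d}\,\big)\lambda\geq 2+2D/d,
\qquad\text{where }\lambda=r(3-4/d).
\end{equation}
This can be done as follows.
\begin{itemize}
\item By (S4) there is an absolute constant $D_0\geq 2$ with
$\zeta_S(2D_0-2)<2$ for all simple $S$. No simple group has a nontrivial
irreducible character of degree below $3$. So we can always take $d=3$, $D=D_0$
and $r=10D_0$.
\item By (S4) there is an absolute constant $c_0$ with $\zeta_S(2)<1+50^{-2}$
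whenever $|S|\geq c_0$. If all members of $\mathcal S$ are this large we can
take $d=50$, $D=2$ and $r=1$.
\end{itemize}
Put $f=4rm$. We shall show that $G=G_w^f$ for all $G\in\cA$, which gives the
theorem with $C=40D_0$. By considering permutation characters we see that a
nontrivial orbit of a group in $\mathcal S$ has length at least $d$.

Let $K\in\cA$ and $g\in K$. Call a tuple $(y_1,\ldots,y_f)$ \emph{good for
$(K,g)$} if
\begin{itemize}
\item[(a)] the $y_i$ lie in $K_w$ and generate $K$;
\item[(b)] $y_1\cdots y_f=g$;
\item[(c)] with $y_0=g^{-1}$, we have $\sum_{i=0}^f\iota(y_i,\Omega)\geq\lambda$
for every nontrivial transitive action $\Omega$ of a simple quotient of $K$.
\end{itemize}

\begin{lem}\label{simple}
If $S\in\mathcal S$ and $g\in S$, there is a good tuple for $(S,g)$.
\end{lem}

\textbf{Proof:} By (S2) we have $S=\la a,b\ra$ with $ab$ an involution. Write
down the sequence $a,b,b^{-1},a^{-1}$ a total of $r$ times, and replace the very
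last term by $a^{-1}g$. Express each of these $4r$ terms as a product of $m$
values of $w$. The resulting tuple $(y_1,\ldots,y_f)$ satisfies (a) and (b).

Let $S$ act nontrivially and transitively on $\Omega$, and abbreviate
$\iota(y,\Omega)$ to $\iota(y)$. The triple $a,b,(ab)^{-1}$ has nonnegative
genus and $\iota(ab)\leq 1/2$, so (\ref{RH}) gives
\[
\iota(a)+\iota(b)\geq 3/2-2/|\Omega|\geq 3/2-2/d .
\]
Now $|\Omega|\,\iota(y)$ is the least number of transpositions with product $y$,
whence $\iota(xy)\leq\iota(x)+\iota(y)$. The last $m$ of the $y_i$, followed by
$y_0$, have product $a^{-1}$. Therefore
$\sum_{i=0}^f\iota(y_i)\geq 2r(\iota(a)+\iota(b))\geq\lambda$. $\square$
\medskip

Condition (c) mentions only simple quotients, but it controls every action. This
is the content of the next lemma, which is proved in Section \ref{seccompare}.

\begin{lem}\label{compare}
Let $K\in\cA$ act nontrivially and transitively on $\Omega$. Then
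$|\Omega|\geq d$, and there is a nontrivial transitive action $\Omega'$ of a
simple quotient of $K$ such that
\[
\iota(y,\Omega)\geq\big(1-\sqrt{2/d}\,\big)\,\iota(y,\Omega')
\quad\text{for all }y\in K .
\]
\end{lem}

Since $K_w\subseteq G_w$ for $K\leq G$, Theorem \ref{reduction} follows from the
next statement.

\begin{prop}\label{induction}
If $G\in\cA$ and $g\in G$, then $g$ lies in a subgroup $K\in\cA$ of $G$ for
which there is a good tuple for $(K,g)$.
\end{prop}

\textbf{Proof:} We use induction on $|G|$, the case $G=1$ being trivial. We may
therefore assume that
\[
\text{no proper subgroup of $G$ containing $g$ belongs to $\cA$.}\tag{$*$}
\]
Let $N=S_1\times\cdots\times S_k$ be a minimal normal subgroup of $G$, with
simple factors $S_j$, and put $S=S_1$. Apply the induction hypothesis to
$(G/N,gN)$. The preimage of the subgroup it provides belongs to $\cA$ and
contains $g$, so it is $G$. Thus there is a good tuple
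$(\bar y_1,\ldots,\bar y_f)$ for $(G/N,gN)$.

We claim that the $\bar y_i$ have lifts $y_i\in G_w$ which satisfy (b) and (c)
for $(G,g)$, and for which the normalizer of $S$ in $K:=\la y_1,\ldots,y_f\ra$
induces every inner automorphism of $S$.
\medskip

\textbf{Case 1: $k=1$.} By (\ref{split}) we have $G=S\times H$, where
$H=C_G(S)\simeq G/N$. Let $(s_1,\ldots,s_f)$ be the good tuple of Lemma
\ref{simple} for the $S$-component of $g$, and put $y_i=(s_i,\bar y_i)$. These
elements lie in $G_w$, their product is $g$, and $K$ projects onto $S$. A
maximal normal subgroup of $G$ either contains $S$ or equals $H$, so (c) is
inherited from the two components.
\medskip

\textbf{Case 2: $k>1$.} Lift the $\bar y_i$ to any elements $y_i\in G_w$, and
put $y_0=g^{-1}$. Then $y_0\cdots y_f\in N$. As the $\bar y_i$ generate $G/N$,
the $y_i$ generate a transitive group on $\Omega=\{S_1,\ldots,S_k\}$. Lemma
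\ref{compare} for $G/N$, together with (c) and (\ref{param}), shows that
$k\geq d$ and $\sum_{i=0}^f\iota(y_i,\Omega)\geq 2+2D/d$. By (\ref{RH}) the
genus is at least $D+1$.

Take the conjugates $y_i'$ given by Proposition \ref{lift}. After conjugating
all of them by one element of $N$ we have $y_0'=g^{-1}$, and we rename $y_i'$ as
$y_i$. For $i\geq 1$ these are still values of $w$ lifting the $\bar y_i$. They
satisfy (b), and the normalizer of $S$ in $K$ is as claimed. Every maximal
normal subgroup $M$ of $G$ contains $N$, since otherwise $N\simeq G/M$ would be
simple. So (c) is inherited from $G/N$.
\medskip

This proves the claim. It remains to show that $K=G$, for then (a) holds too. We
have $KN=G$. Put $L=K\cap N$. The projection of $L$ to $S$ is invariant under
$N_K(S)$, hence normal in $S$, hence equal to $1$ or $S$. As $K$ permutes the
$S_j$ transitively, the projection of $L$ to each $S_j$ is likewise $1$ or
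$S_j$. Let $L_j=L\cap(S_j\times\cdots\times S_k)$ and $L_{k+1}=1$. Then
$L_j/L_{j+1}$ is isomorphic to a normal subgroup of the $j$-th projection of
$L$, so it is trivial or isomorphic to $S$. Thus $L\in\cA$, and since
$K/L\simeq G/N$ we get $K\in\cA$. But $g\in K$ by (b), so $K=G$ by $(*)$.
$\square$

\subsection{Proof of Lemma \ref{compare}}\label{seccompare}

Let $\mu(y,\Omega)$ be the proportion of points moved by $y$. By the orbit
counting lemma $\iota(y,\Omega)$ is the average of $\mu(y^j,\Omega)$ over
$1\leq j\leq|K|$. So it is enough to prove the inequality with $\mu$ in place of
$\iota$. Passing from $\Omega$ to a system of blocks increases neither $\mu$ nor
the degree. We may thus assume that $K$ is primitive and, after factoring out
the kernel, faithful. Put $n=|\Omega|$.

A minimal normal subgroup $N$ of $K$ is transitive. Each simple factor of $N$ is
normal in $N$, so its orbits all have the same length, which is at least $d$. In
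particular $n\geq d$. If $K$ is simple we take $\Omega'=\Omega$, so suppose it
is not.

Let $M_0$ be $C_K(N)$ if $N$ is simple, and the kernel of the action of $K$ on
the simple factors of $N$ otherwise. This is a proper normal subgroup. Choose a
maximal normal subgroup $M\geq M_0$ and let $\Omega'$ be the regular action of
$K/M$. Elements of $M$ move no point of $\Omega'$, so it suffices to show that
\[
(\fix(y)/n)^2\leq 2/d\quad\text{for all }y\in K\setminus M_0,
\]
where $\fix(y)$ is the number of fixed points of $y$ in $\Omega$.

Let $F$ be the set of these fixed points and let $S$ be any simple factor of
$N$. For $s\in S$ the element $[s,y]=(y^s)^{-1}y$ fixes $F\cap Fs$ pointwise.
Summing over the orbits $O$ of $S$ and using the Cauchy--Schwarz inequality, we
get
\[
\E_{s\in S}\,\fix([s,y])\geq\E_{s\in S}|F\cap Fs|
=\sum_O\frac{|F\cap O|^2}{|O|}\geq\frac{|F|^2}{n}.
\]
We show that the left side is at most $2n/d$ for a suitable $S$.

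Suppose that $N=S$. By (\ref{split}) the normal subgroup $C_K(S)$ is nontrivial,
hence transitive, and so $S$ is semiregular. Then $[s,y]\in S$ has no fixed
point unless $s$ lies in the proper subgroup $C_S(y)$. The average is therefore
$n/|S:C_S(y)|\leq n/d$.

Otherwise choose $S$ with $S^y\neq S$. Then $S\times S$ acts on $\Omega$ through
$(s,t)\mapsto st^y$, with permutation character
$\pi=\sum m_{\chi\psi}\,\chi\otimes\psi$, say, where
$\chi,\psi\in\mathrm{Irr}(S)$. By orthogonality of characters
\[
\E_{s\in S}\,\fix([s,y])=\E_{s\in S}\,\pi(s^{-1},s)=\sum_\chi m_{\chi\chi}.
\]
The term $m_{11}$ is the number of orbits of $S\times S$, which is at most
$n/d$. Comparing degrees shows that the other terms sum to at most $n/d^2$.
$\square$

\subsection{Proof of Proposition \ref{lift}}\label{seclift}

We begin with an equation over one simple group.

\begin{lem}\label{twisted}
Let $S$ be simple with $\zeta_S(2D-2)<2$, and let $u_i,v_i\in\Aut(S)$ for
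$1\leq i\leq D$. Every element of the coset $S\prod_{i=1}^D[u_i,v_i]$ has the
form $\prod_{i=1}^D[u_i',v_i']$ with $u_i'\in Su_i$ and $v_i'\in Sv_i$.
\end{lem}

\textbf{Proof:} For $x,y\in S$ and $u,v\in\Aut(S)$ we have
\[
[xu,yv]=(x^{-1})^{u}\,(y^{-1})^{vu}\,x^{vu}\,y^{u^{-1}vu}\,[u,v].
\]
Apply this to each factor of the product, move the $[u_i,v_i]$ to the right, and
replace each variable by its image under a fixed automorphism. It remains to
show that, for any $\sigma_i,\tau_i\in\Aut(S)$, every $z\in S$ is a value of
$T_1\cdots T_D$, where $T_i=x_i^{-1}y_i^{-1}x_i^{\sigma_i}y_i^{\tau_i}$ and
$x_i,y_i\in S$.

Let $\rho$ be an irreducible unitary representation of $S$ of degree $e$, and
let $T=x^{-1}y^{-1}x^\sigma y^\tau$. We compute $\E_{x,y}\,\rho(T)$ by Schur's
orthogonality relations, averaging first over $x$ and then over $y$. The result
is $0$ unless there are unitary matrices $A,B$ with
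$\rho(x^\sigma)=A^{-1}\rho(x)A$ and $\rho(y^\tau)=B^{-1}\rho(y)B$ for all $x,y$.
In that case
\[
\E_{x,y}\,\rho(T)
=e^{-1}\,\E_y\,\tr\big(\rho(y)^{-1}A^{-1}\big)\,AB^{-1}\rho(y)B
=e^{-2}AB^{-1}A^{-1}B .
\]
So the operator norm of $\E_{x,y}\,\rho(T)$ is always at most $e^{-2}$. By
Fourier inversion, the probability that $T_1\cdots T_D=z$ for independent
uniform $x_i,y_i$ is
\[
\frac1{|S|}\sum_\rho e_\rho\,
\tr\Big(\rho(z)^{-1}\prod_{i=1}^D\E\,\rho(T_i)\Big)
\geq\frac1{|S|}\Big(1-\sum_{\rho\neq 1}e_\rho^{\,2-2D}\Big)>0,
\]
where $e_\rho$ is the degree of $\rho$. $\square$
\medskip

We turn to the proposition. If $h\in G$ normalizes $S$, write $h|_S$ for the
automorphism it induces. The group $\Gamma$ is free on $x_1,\ldots,x_f$. Define
$\theta:\Gamma\to G$ by $\theta(x_i)=y_i$ for $1\leq i\leq f$; then
$\theta(x_0)\in Ny_0$. Through $\theta$ the group $\Gamma$ acts transitively on
$\Omega$. The stabilizer $\Delta$ of $S$ has the presentation (\ref{surface})
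with $\gamma\geq D+1$, and we have a homomorphism
\[
\alpha:\Delta\to\Aut(S),\qquad\alpha(\delta)=\theta(\delta)|_S .
\]
We shall alter $\alpha$ and then alter $\theta$ to match.
\medskip

\textbf{Step 1: A new homomorphism $\beta:\Delta\to\Aut(S)$.} We choose the
image under $\beta$ of each generator in (\ref{surface}) in the same coset of
$S$ as its image under $\alpha$. For $p_j=ux_i^\ell u^{-1}$ as in
(\ref{puncture}) put
\begin{equation}\label{return}
\beta(p_j)=\big(\theta(u)\,y_i^\ell\,\theta(u)^{-1}\big)|_S .
\end{equation}
By (S3) we can choose $\beta(a_1)$ and $\beta(b_1)$ so that they generate a
group containing $S$. For $h>D+1$ let $\beta$ agree with $\alpha$ on $a_h$ and
$b_h$. The relation in (\ref{surface}) holds modulo $S$, because $\alpha$ is a
homomorphism. By Lemma \ref{twisted} we can therefore choose $\beta(a_h)$ and
$\beta(b_h)$ for $2\leq h\leq D+1$ so that it holds exactly. This defines a
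homomorphism $\beta$ which agrees with $\alpha$ modulo $S$ and has
$\beta(\Delta)\geq S$.
\medskip

\textbf{Step 2: Realizing $\beta$ in $G$.} Let $R$ be a Schreier transversal for
the right cosets of $\Delta$ in $\Gamma$, that is, a transversal closed under
taking initial segments of reduced words in $x_1,\ldots,x_f$. The simple factors
of $N$ are the groups $S^{\theta(t)}$ with $t\in R$. For $t\in R$ and
$1\leq i\leq f$, let $t'\in R$ represent $\Delta tx_i$ and put
$\delta_{t,i}=tx_i(t')^{-1}$. These elements generate $\Delta$. Since $\beta$
and $\alpha$ agree modulo $S$, there is a unique $n_{t,i}\in S^{\theta(t)}$ with
\[
\big(\theta(t)\,n_{t,i}\,y_i\,\theta(t')^{-1}\big)|_S=\beta(\delta_{t,i}),
\]
and $n_{t,i}=1$ if $\delta_{t,i}=1$. Define $\theta':\Gamma\to G$ by
\[
\theta'(x_i)=\Big(\prod_{t\in R}n_{t,i}\Big)y_i\qquad(1\leq i\leq f).
\]
It agrees with $\theta$ modulo $N$.

For $t\in R$, the elements $\theta'(t)$ and $\theta(t)$ induce the same
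isomorphism $S\to S^{\theta(t)}$. This follows by induction on the length of
$t$: if $t=t_1x_i$ as a reduced word then $n_{t_1,i}=1$, and if $t=t_1x_i^{-1}$
as a reduced word then $n_{t,i}=1$. Consequently
$\theta'(\delta_{t,i})|_S=\beta(\delta_{t,i})$ for all $t$ and $i$, and so
\begin{equation}\label{realize}
\theta'(\delta)|_S=\beta(\delta)\quad\text{for all }\delta\in\Delta .
\end{equation}
Put $y_i'=\theta'(x_i)\in Ny_i$ for $0\leq i\leq f$. Then $y_0'\cdots y_f'=1$,
and by (\ref{realize}) the subgroup $\theta'(\Delta)$ of
$\la y_1',\ldots,y_f'\ra$ induces every inner automorphism of $S$.
\medskip

\textbf{Step 3: The element $y_i'$ is $N$-conjugate to $y_i$.} Fix $i$ and write
$y=y_i$, $y'=y_i'$. Consider a cycle of $y$ on $\Omega$, with its generator
$p_j=ux_i^\ell u^{-1}$. The cycle consists of the factors $U_h=U^{y^h}$ for
$0\leq h<\ell$, where $U=S^{\theta(u)}$. Write $\theta'(u)=\theta(u)\nu$ with
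$\nu\in N$. By (\ref{return}) and (\ref{realize}), the elements
$\nu (y')^\ell\nu^{-1}$ and $y^\ell$ induce the same automorphism of $U$. Hence,
if we put
\[
\nu_h=y^{-h}\,\nu\,(y')^h\in N\qquad(0\leq h\leq\ell),
\]
then $\nu_\ell$ and $\nu_0$ have the same component in $U$.

Define $z\in N$ by giving it the same component in $U_h$ as $\nu_h$ for
$0\leq h<\ell$, and doing likewise on every cycle of $y$. On $U_h$ the element
$z^{-1}yz$ acts as $\nu_h^{-1}y\,\nu_{h+1}=y'$. So $y^z$ and $y'$ induce the
same automorphism of $N$. They lie in the same coset of $N$, and $Z(N)=1$, so
$y^z=y'$. This completes the proof of Proposition \ref{lift}. $\square$

\end{document}
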